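\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,a4wide,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}^1}
\newcommand{\e}{\varepsilon}
\newcommand{\dl}{\delta}
\newcommand{\ord}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bg}{\mathrm{bg}}
\newcommand{\til}{\widetilde}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Resonant scattering near multiple eigenvalues]{Resonant scattering for quantum walks on directed graphs near eigenvalues of arbitrary multiplicity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The scattering matrix of a perturbed quantum walk on a directed graph with tails is described uniformly on the unit circle, with no assumption on the eigenvalues of the unperturbed walk.
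It equals the unperturbed scattering matrix multiplied by a unitary factor built from the resonant states, up to an error whose leading constant is optimal.
For smooth families, the resonances of finite order contribute finitely many fixed rational profiles on scales $\e^{2\ell}$, with a uniform error $\ord(\e)$.
For analytic families these profiles account for the whole discrepancy, and every finite list of profiles occurs.
A necessary and sufficient condition for resonant tunneling follows.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{A question concerning multiple eigenvalues}
A small perturbation of a quantum walk can turn a bound state into a resonance close to the unit circle $\Sph$. Near that resonance the scattering matrix changes by an amount of order one. Resonant tunneling is the extreme case, in which a wave passes almost entirely into channels that were inaccessible before the perturbation.

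Higuchi \cite[Theorem 1]{Hi} analyzed this for a family of walks $U(\e)$ that is differentiable at $\e=0$. He assumed that $U(0)$ carries each incoming tail to an outgoing tail along a single path, and that every eigenvalue of $U(0)$ is \emph{simple}. He proved that the discrepancy $\Sigma(\e,z)-\Sigma(0,z)$ of the scattering matrices is a sum of rank-one terms, one for each resonance, up to $\ord(\e)$. Its norm is almost $2$ at the point of $\Sph$ nearest to such a resonance. He deduced that tunneling occurs when the resonant state is evenly divided between two groups of tails \cite[Corollary 2.2]{Hi}.

Multiple eigenvalues arise as soon as the graph contains two identical traps. In that case the rank-one formula, the location of the peak and the tunneling criterion can all fail (Section~\ref{sec:ex}). This leads to the following question.

\smallskip\noindent
\underline{\textbf{Question}}\quad What is the asymptotic form of the scattering matrix, on the whole circle, when nothing is assumed about the eigenvalues of $U(0)$ or about the way they split?

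\subsection{Overview of the setting and results}
The graphs are those of \cite{Hi}, but the unperturbed walk is arbitrary.

Theorem~\ref{thm:factor} compares any two walks at a small distance $\dl$. It gives a \textbf{multiplicative formula} $\Sigma=\Theta\Sigma_0+\ord(\dl)$, where $\Theta$ is determined by the resonances near $\Sph$ and their outgoing resonant states. The constants do not depend on the number, multiplicities or spacing of the eigenvalues. The coefficient of $\dl$ is optimal, and an explicit correction of $\Sigma_0$ reduces the error to $\ord(\dl^2)$.

Theorem~\ref{thm:normal} answers the question with a \textbf{normal form}. For every analytic family,
\[
\Sigma(\e,z)-\Sigma(0,z)=\sum_{\nu=1}^n M_\nu\!\left(\frac{\arg\big(ze^{-iq_\nu(\e)}\big)}{\e^{2\ell_\nu}}\right)+\ord(\e)
\qquad\text{uniformly for }z\in\Sph .
\]
Here the $q_\nu$ are real polynomials, the $\ell_\nu$ are positive integers, and the $M_\nu$ are rational matrix functions independent of $\e$. We determine exactly which such data occur. For $C^\infty$ families the same formula holds once the resonances of width $\ord(\e^\infty)$ are factored out.

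Theorem~\ref{thm:height} gives the \textbf{height of the peaks}. The maximum of the discrepancy is exactly $2$ whenever a bound state is lost, and there is a sharp lower bound near each resonance. Corollary~\ref{cor:tun} gives \textbf{necessary and sufficient conditions} for tunneling.

\subsection{Related works on quantum walks}
Scattering for discrete-time walks on graphs with tails goes back to Feldman and Hillery \cite{FH}. Tunneling through a double barrier was studied in \cite{MMOS}, and resonances of quantum walks in \cite{HMS}.

Apart from \cite{Hi}, the closest work is that of Higuchi, Ishikawa, Morioka, Segawa and Yoshimura \cite{HIMSY}. They study ``tunable'' walks, which are perturbations of the Grover walk with the tails decoupled at $\e=0$. They apply Kato's reduction process to expand the scattering matrix, and obtain resonant scattering at the resonant energies. Their main section imposes an additional hypothesis (Assumption 3 there). The tunable walks are analytic in $\e$, so Theorem~\ref{thm:normal} applies to all of them, with no further hypothesis and at all energies simultaneously.

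\subsection{Related ideas in other contexts}
The factorization of a characteristic function along an invariant subspace is due to Liv\v{s}ic, Potapov and Brodski\u{\i}; see \cite{Br,Po}. Lemma~\ref{lem:factor} and the product decomposition in Lemma~\ref{lem:product} are finite-dimensional cases of this theory. The profiles in Theorem~\ref{thm:normal} have the form of the effective Hamiltonian formula of resonance scattering, surveyed in \cite{FS}.

The special form of the Puiseux series of a resonance (Lemma~\ref{lem:puiseux}) is due to Howland \cite{Ho} for self-adjoint operators. A version for stable polynomials is given by Bickel, Knese, Pascoe and Sola \cite{BKPS}. These results locate the poles. For $N\ge2$ channels the poles do not determine the scattering matrix, and our contribution is the uniform asymptotics of the matrix itself.

Comparison with a system whose trapped states have been removed appears in Nakamura's work on shape resonances \cite{Na}. Transmission anomalies near a simple embedded eigenvalue are analyzed in \cite{SV}. The description of reflectionless waves as eigenvectors of an auxiliary non-self-adjoint operator appears in \cite{BCP,SHS}, and Corollary~\ref{cor:tun} is an asymptotic version of that principle.

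\subsection{Method and plan of the paper}
Spectral projections of nearly coinciding resonances can be unbounded. We therefore use only invariant subspaces and their \emph{orthogonal} complements. This writes the scattering matrix as a product of unitary factors, so that errors are not amplified.

Section~\ref{sec:results} states the results and Section~\ref{sec:ex} gives examples. Section~\ref{sec:prod} contains the factorization, and Section~\ref{sec:proofs} the proofs of the main results.

\section{Setting and main results}\label{sec:results}
\subsection{Walks with tails, resonances and the scattering matrix}
Let $(V,A)$ consist of a finite directed graph $(V_0,A_0)$ together with $N$ incoming and $N$ outgoing half-lines, the tails. Loops and multiple arcs are allowed. At every vertex the numbers of entering and leaving arcs agree. A quantum walk $U$ on $\ell^2(A)$ is given by unitary maps $U_v$ from functions on the arcs entering $v$ to functions on the arcs leaving $v$. On the tails it acts as the shift.

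Let $\Omega^\flat$ and $\Omega^\sharp$ be the arcs of the incoming and outgoing tails adjacent to $V_0$. Identify $\C^{\Omega^\flat}$ and $\C^{\Omega^\sharp}$ with $\C^N$, and put $\cX=\C^{A_0}$ and $d=\dim\cX$. Then $\bigoplus_{v\in V_0}U_v$ is a unitary matrix
\[
G=\begin{pmatrix}E&B\\C&D\end{pmatrix}\quad\text{on }\cX\oplus\C^N .
\]
Every unitary matrix arises in this way, from one vertex with $d$ loops. For two walks on the same graph, $\|U-U_0\|=\|G-G_0\|$.

If $U\varphi=z\varphi$, then $u=\varphi|_{A_0}$, $\alpha^\flat=\varphi|_{\Omega^\flat}$ and $\alpha^\sharp=z\varphi|_{\Omega^\sharp}$ satisfy $G(u,\alpha^\flat)=(zu,\alpha^\sharp)$. Hence the \emph{scattering matrix} $\alpha^\flat\mapsto\alpha^\sharp$ is
\begin{equation}\label{eq:S}
\Sigma(z)=D+C(z-E)^{-1}B,
\end{equation}
and it is unitary for $z\in\Sph$.

We call the eigenvalues of $E$ \emph{resonances} and count them with algebraic multiplicity. Its (generalized) eigenvectors $\psi$ are the (generalized) \emph{resonant states}, $C\psi$ is the \emph{outgoing data} of $\psi$, and $1-|\lambda|$ is the \emph{width} of the resonance $\lambda$. For non-zero resonances this agrees with the definition by outgoing solutions, and the resonances on $\Sph$ are the eigenvalues of $U$ \cite[Section 5.2]{Hi}. We use the same terms for any unitary block matrix $G$.

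If $E\psi=\lambda\psi$ with $|\lambda|=1$, then $C\psi=0$, so $(\psi,0)$ is an eigenvector of $G$ and of $G^*$. The span of these vectors therefore reduces $E$ and is annihilated by $C$ and $B^*$. In particular, the singularities of \eqref{eq:S} on $\Sph$ are removable.

Let $\cM\subset\cX$ be an $E$-invariant subspace on which $E_\cM=E|_\cM$ is invertible. Put
\[
C_\cM=C|_\cM,\qquad D_\cM=(I-C_\cM C_\cM^*)^{1/2},\qquad W_\cM=E_\cM(E_\cM^*E_\cM)^{-1/2}.
\]
The \emph{characteristic function} of $\cM$ is
\begin{equation}\label{eq:Theta}
\Theta_\cM(z)=D_\cM-C_\cM(z-E_\cM)^{-1}W_\cM C_\cM^* .
\end{equation}
It involves only the resonances, resonant states and outgoing data in $\cM$, and it is unitary on $\Sph$ (Lemma~\ref{lem:factor}). If $\cM$ is spanned by one resonant state with $0<|\lambda|<1$ and normalized outgoing data $w$, then
\begin{equation}\label{eq:b}
\Theta_\cM(z)=I+(b_\lambda(z)-1)ww^*,\qquad b_\lambda(z)=\frac{|\lambda|z-\hat\lambda}{z-\lambda},\qquad\hat\lambda=\frac\lambda{|\lambda|}.
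\end{equation}
Note that $b_\lambda(\hat\lambda)=-1$. For $|\lambda|=1$ we have $b_\lambda\equiv1$ and $\Theta_\cM=I$.

\subsection{Arbitrary small perturbations}
Fix any walk $U_0$, and mark its data with the subscript $0$. Let $\cK\subset\cX$ be the span of its eigenfunctions, $m=\dim\cK$ and $\cF=\cK^\perp$. Then $E_0=W_0\oplus F_0$, where $W_0$ is unitary and $F_0$ has spectral radius less than one. Put
\[
L=1+\sum_{j\ge0}\|F_0^j\|,\qquad \tau=1+\max_{z\in\Sph}\|(z-F_0)^{-1}B_0\|^2\le L^2,
\]
with $L=\tau=1$ if $\cF=\{0\}$. In the setting of \cite{Hi}, where $U_0$ carries the $j$th incoming arc to the $j$th outgoing arc in $k_j$ steps, one has $L=\tau=\max_jk_j$.

For a second walk $U$, write $E=(E_{jk})_{j,k=1,2}$, $B=\binom{B_1}{B_2}$ and $C=(C_1\ C_2)$ with respect to $\cX=\cK\oplus\cF$. Deleting $\cK$ gives the \emph{background}
\[
\Sigma_\bg(z)=D+C_2(z-E_{22})^{-1}B_2 .
\]

\begin{theorem}\label{thm:factor}
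There is an absolute constant $c_0$ with the following property. Let $\dl=\|U-U_0\|\le1/(10L)$. Let $\cM$ be the span of the generalized resonant states of $U$ for the resonances with $|\lambda|>1-1/(2L)$.
\begin{enumerate}
\item There are exactly $m$ such resonances $\lambda_1,\dots,\lambda_m$. Each lies within $2\dl$ of an eigenvalue of $U_0$ and satisfies $1-|\lambda_j|^2\le9L^2\dl^2$.
\item For every $z\in\Sph$,
\begin{align}
\|\Sigma(z)-\Theta_\cM(z)\Sigma_\bg(z)\|&\le c_0L^3\dl^2,\label{eq:second}\\
\|\Sigma(z)-\Theta_\cM(z)\Sigma_0(z)\|&\le\tau\dl+c_0L^3\dl^2.\label{eq:first}
\end{align}
There is no $U_0$ for which the coefficient $\tau$ can be lowered.
\item Let $\psi_1,\dots,\psi_m$ be an orthonormal basis of $\cM$ in which $E_\cM$ is upper triangular with diagonal $\lambda_1,\dots,\lambda_m$. Put $w_j=C\psi_j/\|C\psi_j\|$, or $w_j=0$ if $C\psi_j=0$. Then, on $\Sph$,
\[
\Big\|\Theta_\cM(z)-\prod_{j=1}^m\big(I+(b_{\lambda_j}(z)-1)w_jw_j^*\big)\Big\|\le54m^2L^2\dl^2 .
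\]
\end{enumerate}
\end{theorem}

Products are written with the index increasing from left to right. If the eigenvalues of $U_0$ are simple, then at each $z$ all factors but one are $I+\ord(\dl^2)$. The product then reduces to a sum of rank-one terms, as in \cite[Theorem 1]{Hi}. In general, Lemma~\ref{lem:product} shows that $\Sigma-\Sigma_0=\ord(\dl)$ at all points at distance at least $3\dl$ from the eigenvalues of $U_0$.

\subsection{The normal form for smooth families}
A \emph{window} is a pair $(q,\ell)$, where $\ell\ge1$ is an integer and $q$ is a real polynomial of degree less than $2\ell$ with $q(0)\in[0,2\pi)$. Its local variable is
\[
s(\e,z)=\e^{-2\ell}\arg\big(ze^{-iq(\e)}\big),\qquad \arg\in(-\pi,\pi].
\]
A \emph{profile} of degree $r\ge1$ is a function
\begin{equation}\label{eq:profile}
S(s)=I+i\Gamma(s-\Lambda)^{-1}\Gamma^*,\qquad\Lambda=H+\tfrac i2\Gamma^*\Gamma,
\end{equation}
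where $H$ is a Hermitian $r\times r$ matrix, $\Gamma$ is an $N\times r$ matrix, and $\Lambda$ has no real eigenvalue. A profile is unitary and Lipschitz on $\R$, and $S(s)=I+\ord(1/|s|)$.

Consider distinct windows $(q_\nu,\ell_\nu)$, $1\le\nu\le n$, with $\ell_1\ge\dots\ge\ell_n$, local variables $s_\nu$ and profiles $S_\nu$. We say that $\mu$ \emph{contains} $\nu$ if $\ell_\mu<\ell_\nu$ and the limit
\[
s_{\mu\nu}=\lim_{\e\to0}\e^{-2\ell_\mu}(q_\nu(\e)-q_\mu(\e))
\]
is finite. Given a family $U(\e)$ with scattering matrix $\Sigma(\e,z)$, define the constant unitary matrices
\[
Q_\nu=\Big(\prod_{\mu\text{ contains }\nu}S_\mu(s_{\mu\nu})\Big)\Sigma(0,e^{iq_\nu(0)}).
\]

\begin{theorem}\label{thm:normal}
Let $U(\e)$, $0\le\e\le\e_0$, be any $C^\infty$ family of walks, and let $U(0)$ have $m$ eigenvalues counted with multiplicity. There are $n\ge0$ distinct windows, ordered as above, and profiles $S_\nu$ of degrees $r_\nu$, such that the following holds as $\e\to+0$.
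\begin{enumerate}
\item Among the $m$ resonances that approach $\Sph$, there are for each $\nu$ exactly $r_\nu$ of the form
\[
\exp\big(iq_\nu(\e)+i\e^{2\ell_\nu}(a+o(1))\big),
\]
where $a$ runs over the eigenvalues of $\Lambda_\nu$. The others are \emph{flat}: their widths are $\ord(\e^k)$ for every $k$.
\item Let $\Phi(\e,z)$ be the characteristic function of the span of the generalized resonant states of the flat resonances. Uniformly for $z\in\Sph$,
\begin{align}
\Phi(\e,z)^{-1}\Sigma(\e,z)&=S_1(s_1)\cdots S_n(s_n)\,\Sigma(0,z)+\ord(\e)\label{eq:mult}\\
&=\Sigma(0,z)+\sum_{\nu=1}^n\big(S_\nu(s_\nu)-I\big)Q_\nu+\ord(\e).\label{eq:add}
\end{align}
\item If the family is real analytic at $\e=0$, then $\Phi=I$.
\item The windows and the functions $S_\nu$ are uniquely determined by the family. Conversely, every finite list of distinct windows and profiles occurs for an analytic family with $\Sigma(0,z)=I$.
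\end{enumerate}
\end{theorem}

\begin{remark}\rm
The error $\ord(\e)$ is optimal, as the family $G(\e)=e^{i\e}G(0)$ shows. The factor $\Phi$ is $I+\ord(\e)$ outside a set of length $\ord(\e^k)$, for every $k$. It cannot be dropped: by the proof of Theorem~\ref{thm:height}\,(1), $\max_z\|\Phi-I\|=2$ as soon as one flat resonance lies off $\Sph$. No $\e$-independent description of $\Phi$ is claimed. For families that are only $C^1$, a width can behave like $\e^3$ (take the angle $\e^{3/2}$ in Section~\ref{sec:ex}). There Theorem~\ref{thm:normal} fails, while Theorem~\ref{thm:factor} still applies.
\end{remark}

\subsection{Height of the peaks}
For $0<|\lambda|<1$ and $R>0$, let
\[
I_R(\lambda)=\Big\{\hat\lambda e^{it};\ |t|<\pi,\ |\tan(t/2)|\le R\,\frac{1-|\lambda|}{1+|\lambda|}\Big\}.
\]
This arc is centered at $\hat\lambda$ and has half-length at most $2R(1-|\lambda|)$.

\begin{theorem}\label{thm:height}
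Let $U$ and $U_0$ be any two walks on the same graph.
\begin{enumerate}
\item If they have different numbers of eigenvalues, counted with multiplicity, then $\max_{z\in\Sph}\|\Sigma(z)-\Sigma_0(z)\|=2$.
\item For every resonance $\lambda$ of $U$ with $0<|\lambda|<1$ and every $R>0$,
\begin{equation}\label{eq:height}
\max_{z\in I_R(\lambda)}\|\Sigma(z)-\Sigma_0(z)\|\ge\frac{2R}{\sqrt{1+R^2}}-2\tau R(1-|\lambda|).
\end{equation}
\end{enumerate}
\end{theorem}

Together with Theorem~\ref{thm:factor}, this gives a dichotomy for small $\dl$. Either $U$ retains $m$ eigenvalues and the discrepancy is at most $\tau\dl+c_0L^3\dl^2$ everywhere, or its maximum is exactly $2$. The term $2R/\sqrt{1+R^2}$ is sharp even as $\dl\to0$ (Section~\ref{sec:ex}).

\subsection{Resonant tunneling}
Let $U(\e)\to U(0)$ as $\e\to+0$, and put $\dl=\|U(\e)-U(0)\|$. Assume that $\Sigma(0,z)$ is diagonal, as it is in \cite{Hi}. Fix a non-empty set $J\subsetneq\{1,\dots,N\}$, and let $\chi_J:\C^N\to\C^J$ be the restriction. For an $N\times N$ matrix $M$, write $M^J=\chi_JM\chi_J^*$.

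Let $\rho(\e,z)$ be the smallest singular value of $\Sigma(\e,z)^J$. Then $1-\rho^2$ is the largest probability with which a wave entering through the tails in $J$ leaves through the other tails. We say that \emph{resonant tunneling occurs} if $\min_z\rho(\e,z)\to0$.

\begin{corollary}\label{cor:tun}
\begin{enumerate}
\item With $\cM$ as in Theorem~\ref{thm:factor}, put
\[
\widehat E=E_\cM+W_\cM C_\cM^*\chi_J^*(D_\cM^J)^{-1}\chi_JC_\cM .
\]
Resonant tunneling occurs if and only if $\inf_{z\in\Sph}|\det(z-\widehat E)/\det(z-E_\cM)|\to0$.
\item Suppose that a simple eigenvalue $\lambda_0$ of $U(0)$ becomes a resonance $\lambda$ with $|\lambda|<1$ and resonant state $\psi$. Put $p=\|\chi_JC\psi\|^2/\|C\psi\|^2$. On a fixed small arc around $\lambda_0$,
\[
\rho(\e,z)=|1-p+p\,b_\lambda(z)|+\ord(\dl),\qquad \min_z\rho(\e,z)=|1-2p|+\ord(\dl).
\]
\item Suppose that the family is $C^\infty$ and $\Phi=I$, for example that it is analytic. Then $\min_z\rho(\e,z)=\rho_*+\ord(\e)$ for a constant $\rho_*$. One has $\rho_*=0$ if and only if, for some $\nu$, the matrix $Q_\nu^J$ is invertible and
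\[
\widehat\Lambda_\nu=\Lambda_\nu-i\Gamma_\nu^*Q_\nu\chi_J^*(Q_\nu^J)^{-1}\chi_J\Gamma_\nu
\]
has a real eigenvalue. In that case the maximal transmission probability is $1-\ord(\e^2)$.
\end{enumerate}
\end{corollary}

By (2), the balance condition $p\to1/2$ is necessary as well as sufficient at a simple eigenvalue. If $p=1/2+\ord(\e)$ and $\dl=\ord(\e)$, the transmission probability reaches $1-\ord(\e^2)$, compared with $1+\ord(\e)$ in \cite[Corollary 2.2]{Hi}.

For a window contained in no other, $Q_\nu$ is diagonal and
\[
\widehat\Lambda_\nu=H_\nu+\tfrac i2\Gamma_\nu^*(I-2\chi_J^*\chi_J)\Gamma_\nu .
\]
An eigenvector $x$ of $\widehat\Lambda_\nu$ with a real eigenvalue satisfies $\|\chi_J\Gamma_\nu x\|^2=\frac12\|\Gamma_\nu x\|^2$. So a balanced state is still present, but it need not be an eigenvector of $\Lambda_\nu$.

\section{Examples with a double eigenvalue}\label{sec:ex}
Take one vertex with two loops, and unit vectors $v_1,v_2\in\C^N$. Let $G_j$ be the rotation through an angle $\theta_j$ that turns the $j$th loop towards $v_j$ and fixes the orthogonal complement of these two vectors. Put $G=G_1G_2$. For $\theta_1=\theta_2=0$, the eigenvalue $1$ is double and $\Sigma=I$. For small $\theta_j>0$, formula \eqref{eq:cascade} below gives
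\[
E=\begin{pmatrix}\cos\theta_1&-\sin\theta_1\sin\theta_2\,v_1^*v_2\\0&\cos\theta_2\end{pmatrix},\qquad
\Sigma(z)=\prod_{j=1}^2\big(I+(b_{\cos\theta_j}(z)-1)v_jv_j^*\big).
\]

\subsection{One window}
Let $N=2$, $J=\{1\}$, $\theta_1=\theta_2=\e$, $b=b_{\cos\e}$ and $e_\pm=(1,\pm1)/\sqrt2$. If $v_1^*v_2\ne0$, the resonant state is unique up to a scalar, and its outgoing data is proportional to $v_1$.

\emph{The peak can be absent at $\hat\lambda$.} For $v_1=v_2$ we have $\Sigma-I=(b^2-1)v_1v_1^*$. This vanishes at $z=1$, the point nearest to the resonance, and has norm $2$ where $b=\pm i$. Hence no term of the form $M(\e)/(z-\cos\e)$ approximates it uniformly.

\emph{Balance is not sufficient.} Let $v_1=e_+$ and $v_2=e_-\cos\eta+e_+\sin\eta$, with $\eta>0$ small and fixed. The resonant state is exactly balanced. However, $\|\Sigma-bI\|\le2\sin\eta$, so the transmission probability never exceeds $4\sin^2\eta$.

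\emph{Balance is not necessary.} Let $v_1=(1,0)$ and $v_2=e_+$. The resonant state radiates only into the first tail. Yet $\Sigma(1)=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so transmission is perfect.

\subsection{Two nested windows}
Let $N=1$, $\theta_1=\e^2$ and $\theta_2=\e$. The windows are $(0,2)$ and $(0,1)$, both profiles equal $(s+i/2)/(s-i/2)$, and $Q_1=-1$. Put $\lambda=\cos\e^2$. On $I_R(\lambda)$ we have $\Sigma=-b_\lambda+o(1)$, and the maximum of $|b_\lambda+1|$ there is $2R/\sqrt{1+R^2}$. Thus \eqref{eq:height} is asymptotically an equality for every $R$.

\section{The scattering matrix as a product over resonances}\label{sec:prod}
Let $G'$ and $G''$ be unitary on $\cX'\oplus\C^N$ and $\cX''\oplus\C^N$. Extend both by the identity to $\cX'\oplus\cX''\oplus\C^N$. Their product has the blocks
\begin{equation}\label{eq:cascade}
E=\begin{pmatrix}E'&B'C''\\0&E''\end{pmatrix},\quad B=\begin{pmatrix}B'D''\\B''\end{pmatrix},\quad C=(C'\ \ D'C''),\quad D=D'D''.
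\end{equation}
Substitution in \eqref{eq:S} shows that its scattering matrix is $\Sigma'\Sigma''$.

\begin{lemma}\label{lem:factor}
Let $\cM$ be $E$-invariant with $E_\cM$ invertible. Then
\[
G_\cM=\begin{pmatrix}E_\cM&-W_\cM C_\cM^*\\C_\cM&D_\cM\end{pmatrix}
\]
is unitary, and $G=G_\cM G^\perp$ for a unitary $G^\perp$ on $\cM^\perp\oplus\C^N$. If $P$ is the orthogonal projection onto $\cM^\perp$, the blocks of $G^\perp$ are
\[
E^\perp=PE|_{\cM^\perp},\quad B^\perp=PB,\quad C^\perp=D_\cM^{-1}C|_{\cM^\perp},\quad D^\perp=D_\cM^{-1}D .
\]
Moreover $\Sigma=\Theta_\cM\Sigma^\perp$, and the resonances of $G^\perp$ are those of $G$ with the eigenvalues of $E_\cM$ removed.
\end{lemma}
\begin{proof}
Since $G$ is isometric on $\cM$, we have $E_\cM^*E_\cM+C_\cM^*C_\cM=I$. Hence $\|C_\cM\|<1$, $D_\cM$ is invertible, and $D_\cM C_\cM=C_\cM(E_\cM^*E_\cM)^{1/2}$. These identities give $G_\cM^*G_\cM=I$.

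The operators $G$ and $G_\cM$ agree on $\cM$. So the unitary operator $G_\cM^{-1}G$ is the identity on $\cM$ and preserves $\cM^\perp\oplus\C^N$. The remaining claims follow from \eqref{eq:cascade}.
\end{proof}

\begin{lemma}\label{lem:product}
In Lemma~\ref{lem:factor}, let $r=\dim\cM$. Define $\psi_j,\lambda_j,w_j$ $(1\le j\le r)$ as in Theorem~\ref{thm:factor}\,(3), and put $\sigma=\sum_j(1-|\lambda_j|)$. For $z\in\Sph$,
\begin{gather}
\Big\|\Theta_\cM(z)-\prod_{j=1}^r\big(I+(b_{\lambda_j}(z)-1)w_jw_j^*\big)\Big\|\le6r\sigma,\label{eq:prod1}\\
\|\Theta_\cM(z)-I\|\le6\sum_{|\lambda_j|<1}\frac{1-|\lambda_j|}{|z-\lambda_j|}.\label{eq:prod2}
\end{gather}
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:factor} to $G_\cM$ and $\C\psi_1$, then to the remainder and $\C\psi_2$, and so on. By \eqref{eq:b},
\[
\Theta_\cM=\Theta_1\cdots\Theta_rQ,\qquad\Theta_j=I+(b_{\lambda_j}-1)v_jv_j^*,
\]
with unit vectors $v_j$ and a constant unitary matrix $Q$.

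Put $\Pi_0=I$ and $\Pi_j=\Theta_1(\infty)\cdots\Theta_j(\infty)$. Since $\Theta_j(\infty)=I-(1-|\lambda_j|)v_jv_j^*$, we have $\|\Pi_j-I\|\le\sigma$. The formula for $C^\perp$ gives $C\psi_j=(1-|\lambda_j|^2)^{1/2}\Pi_{j-1}v_j$. Thus $\|w_j-v_j\|\le2\sigma$ when $|\lambda_j|<1$. When $|\lambda_j|=1$, both versions of the $j$th factor equal $I$.

Next, $D_\cM=\Pi_rQ$ is a positive contraction with determinant $\prod_j|\lambda_j|\ge1-\sigma$. Hence $\|D_\cM-I\|\le\sigma$ and $\|Q-I\|\le2\sigma$.

All the factors are unitary on $\Sph$, so their errors add. As $|b_\lambda-1|\le2$, the left side of \eqref{eq:prod1} is at most $4r\sigma+2\sigma$. Finally, \eqref{eq:prod2} follows from
\[
b_\lambda(z)-1=-(1-|\lambda|)\frac{z+\hat\lambda}{z-\lambda},
\]
together with $\|Q-I\|\le2\sigma$ and $|z-\lambda_j|\le2$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}
\subsection{Proof of Theorem~\ref{thm:factor}}
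All implied constants in this subsection are absolute.

\emph{The invariant subspace.} We use the Riccati equation for invariant subspaces, as in \cite{St}. The graph of $X:\cK\to\cF$ is $E$-invariant if and only if
\begin{equation}\label{eq:riccati}
XW_0-F_0X=(-X\ \ I)\,(E-E_0)\begin{pmatrix}I\\X\end{pmatrix}.
\end{equation}
The map $X\mapsto XW_0-F_0X$ has the inverse $Y\mapsto\sum_{j\ge0}F_0^jYW_0^{-j-1}$, of norm at most $L$. On the ball $\|X\|\le1$, the right side of \eqref{eq:riccati} has norm at most $2\dl$ and Lipschitz constant at most $3\dl$. The contraction principle gives a solution with $\|X\|\le2L\dl$.

Put $\pi=(-X\ \ I):\cX\to\cF$, so that $\ker\pi$ is the graph of $X$. The restriction of $E$ to this graph is similar to $E_{11}+E_{12}X$, which is within $2\dl$ of the unitary matrix $W_0$. Its $m$ eigenvalues therefore lie within $2\dl$ of those of $W_0$.

We also have $\pi E=E'\pi$, where $E'=E_{22}-XE_{12}$ and $\|E'-F_0\|\le2\dl$. Since $\|(z-F_0)^{-1}\|\le L$ for $|z|\ge1$, and $1/(2L)+2\dl<1/L$, the matrix $E'$ has no eigenvalue in $|z|\ge1-1/(2L)$. So the graph of $X$ is $\cM$. The same bound gives, on $\Sph$,
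\[
\|(z-E')^{-1}\|\le2L,\qquad\|(z-E_{22})^{-1}\|\le2L .
\]
As $C_0$ vanishes on $\cK$, we have $\|C_\cM\|\le\dl+\|X\|\le3L\dl$. A unit eigenvector $\psi\in\cM$ satisfies $1-|\lambda|^2=\|C\psi\|^2$. This proves (1), and (3) then follows from \eqref{eq:prod1}.

\emph{Proof of \eqref{eq:second}.} The restriction of $\pi$ to $\cM^\perp$ intertwines $E^\perp$ and $E'$, and its inverse is $\pi^*(I+XX^*)^{-1}$. By Lemma~\ref{lem:factor}, $\Sigma=\Theta_\cM\Sigma^\perp$ with
\[
D_\cM\Sigma^\perp(z)=D+C\pi^*(I+XX^*)^{-1}(z-E')^{-1}\pi B .
\]
The blocks $C_1$, $B_1$ and $E_{12}$ vanish for $U_0$, so their norms are at most $\dl$. Consequently
\begin{gather*}
C\pi^*(I+XX^*)^{-1}=C_2+\ord(L^2\dl^2),\qquad\pi B=B_2+\ord(L\dl^2),\\
(z-E')^{-1}=(z-E_{22})^{-1}+\ord(L^3\dl^2),\qquad D_\cM=I+\ord(L^2\dl^2).
\end{gather*}
Since $\Sigma^\perp$ is unitary, we obtain $\Sigma^\perp=\Sigma_\bg+\ord(L^3\dl^2)$. This is \eqref{eq:second}.

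\emph{Proof of \eqref{eq:first}.} Let $\Delta$ be the compression of $G-G_0$ to $\cF\oplus\C^N$. Put $R_0=(z-F_0)^{-1}$, $u=(z-E_{22})^{-1}B_2$ and
\[
Y=\begin{pmatrix}u\\I\end{pmatrix},\qquad Y_0=\begin{pmatrix}R_0B_0\\I\end{pmatrix},\qquad Z=(C_0R_0\ \ I).
\]
Then
\[
\Delta Y=\begin{pmatrix}(z-F_0)u-B_0\\ \Sigma_\bg-C_0u-D_0\end{pmatrix},
\qquad\text{and hence}\qquad \Sigma_\bg-\Sigma_0=Z\Delta Y .
\]
The first row also gives $\|Y-Y_0\|\le L\dl\|Y\|$, so $\|Y\|\le\sqrt\tau/(1-L\dl)$.

Applying $G_0^*$ to $G_0Y_0=\binom{zR_0B_0}{\Sigma_0}$ gives $C_0^*\Sigma_0=(\bar z-F_0^*)zR_0B_0$. This says that $Z^*\Sigma_0=G_0Y_0$, and therefore
\begin{equation}\label{eq:Z}
\|Z\|=\|Y_0\|\le\sqrt\tau .
\end{equation}
Thus $\|\Sigma_\bg-\Sigma_0\|\le\tau\dl/(1-L\dl)\le\tau\dl+2L^3\dl^2$, which proves \eqref{eq:first}.

For optimality, take $G=e^{it}G_0$. Then $\cM=\cK$, $\Theta_\cM=I$ and $\Sigma=\Sigma_\bg$. Moreover,
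\[
\Sigma-\Sigma_0=(e^{it}-1)ZG_0Y=(e^{it}-1)ZZ^*\Sigma_0+o(t),
\]
whose maximal norm on $\Sph$ is $\tau\dl+o(\dl)$. \qed

\subsection{Analytic families}\label{sec:analytic}
In this subsection $G(\e)$ is real analytic near $0$. By the identity theorem it is unitary for both signs of $\e$. The eigenvalues of $E(\e)$ are given by convergent Puiseux series \cite[Chapter II, \S1]{Ka}. We include the proof of the following lemma of \cite{Ho,BKPS} in the form needed here.

\begin{lemma}\label{lem:puiseux}
Let $\lambda(\e)=e^{i\vartheta(\e)}$ be a branch with $\vartheta(0)\in[0,2\pi)$. Either $\vartheta$ is a power series in $\e$ with real coefficients, or
\[
\vartheta=q(\e)+a\e^{2\ell}+o(\e^{2\ell})
\]
for a window $(q,\ell)$ and a number $a$ with $\im a>0$.
\end{lemma}
\begin{proof}
Write $\vartheta=\sum_ka_k\e^{k/p}$. Suppose that some term is not a real multiple of an integer power of $\e$, and let $a_k\e^{k/p}$ be the first such term. Then $k>0$ and $a_k\ne0$.

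Since $E(\e)$ is a contraction, $\im\vartheta\ge0$ for both signs of $\e$ and every determination of $\e^{1/p}$. Hence $\im(a_k\xi^j)\ge0$ for all integers $j$, where $\xi=e^{i\pi k/p}$. If $\xi\ne1$, these numbers sum to zero over a period, so they all vanish. Then $a_k$ and $\xi$ are real and $p$ divides $k$, contrary to the choice of the term. Thus $\xi=1$. So $k/p$ is an even integer, $a_k$ is not real, and $\im a_k>0$.
\end{proof}

We divide the branches with $|\lambda(0)|=1$ into \emph{classes}. There is one class for each window that occurs, and one for the branches that stay on $\Sph$.

\begin{lemma}\label{lem:one}
Let $(q,\ell)$ be a window and $h=\e^{2\ell}$. Suppose that the blocks of a unitary matrix satisfy
\begin{align*}
E&=e^{iq}\big(I+ih(\Lambda+\ord(\e))\big),&B&=-\e^\ell e^{iq}(\Gamma^*+\ord(\e)),\\
C&=\e^\ell(\Gamma+\ord(\e)),&D&=I+\ord(\e),
\end{align*}
where $\Lambda$ has no real eigenvalue. Then $\Lambda$ and $\Gamma$ define a profile $S$ by \eqref{eq:profile}, and the scattering matrix is $S(s(\e,z))+\ord(\e)$ uniformly on $\Sph$.
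\end{lemma}
\begin{proof}
The terms of order $h$ in $E^*E+C^*C=I$ give $\Lambda-\Lambda^*=i\Gamma^*\Gamma$, as required in \eqref{eq:profile}.

Write $z=e^{iq+ihs}$ with $|hs|\le\pi$, and put $\zeta=(e^{ihs}-1)/(ih)$. The scattering matrix is
\[
I+\ord(\e)+i(\Gamma+\ord(\e))\big(\zeta-\Lambda+\ord(\e)\big)^{-1}(\Gamma^*+\ord(\e)).
\]
We have $|\zeta|\ge2|s|/\pi$ and $|\zeta-s|\le hs^2/2$. The inverse in this formula therefore has norm $\ord((1+|s|)^{-1})$. For large $|s|$ this follows from the first inequality. For bounded $s$ it follows from the second, since $\Lambda$ has no real eigenvalue.

The same bound holds for $(s-\Lambda)^{-1}$. By the resolvent identity, the two inverses differ by $\ord\big((hs^2+\e)(1+|s|)^{-2}\big)=\ord(\e)$.
\end{proof}

\begin{lemma}\label{lem:peel}
Fix a class, and for small $\e\ne0$ let $\cM(\e)$ be the span of its generalized resonant states. In suitable orthonormal bases, the matrix $G^\perp(\e)$ of Lemma~\ref{lem:factor} is real analytic near $0$, and $\Sigma^\perp(0,z)=\Sigma(0,z)$.

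For the class on $\Sph$, one has $\Theta_\cM=I$. For the class of a window, $\Theta_\cM=S(s(\e,z))+\ord(\e)$ uniformly on $\Sph$, where $S$ is a profile. The eigenvalues of its matrix $\Lambda$ are the numbers $a$ of Lemma~\ref{lem:puiseux} for that class.
\end{lemma}
\begin{proof}
Let $\lambda_1,\dots,\lambda_r$ be the branches in the class. The class is preserved when the determination of $\e^{1/p}$ is changed. Hence $P(\e)=\prod_j(E(\e)-\lambda_j(\e))$ is holomorphic near $0$. Distinct branches take distinct values for small $\e\neq0$, so $\cM(\e)=\ker P(\e)$.

Take the Smith normal form over the ring of convergent power series. It gives $P=P_1\operatorname{diag}(\e^{n_1},\dots,\e^{n_{d-r}},0,\dots,0)P_2$, with $P_1$ and $P_2$ holomorphic and invertible at $0$. The last $r$ columns of $P_2^{-1}$ span $\cM(\e)$. Applying the Gram--Schmidt process for real $\e$, starting with these columns, gives an orthonormal basis of $\cX$ that is real analytic near $0$ and whose first $r$ vectors span $\cM(\e)$.

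At $\e=0$ these $r$ vectors span an invariant subspace, by continuity. All eigenvalues of the contraction $E_\cM(0)$ have modulus one, so it is unitary and $C_\cM(0)=0$. It follows that $W_\cM$, $D_\cM$, $G_\cM$ and $G^\perp$ are real analytic, and that $\Theta_\cM=I$ at $\e=0$. For the class on $\Sph$, the same argument gives $C_\cM(\e)=0$ for every $\e$.

Now consider the class of a window $(q,\ell)$, and put $h=\e^{2\ell}$. For each real $\e\neq0$, bring $E_\cM$ to upper triangular form $(t_{jk})$ by a unitary change of basis. For $j<k$, the submatrix
\[
M=\begin{pmatrix}\lambda_j&t_{jk}\\0&\lambda_k\end{pmatrix}
\]
is a contraction. The inequality $\det(I-M^*M)\ge0$ reads
\[
|t_{jk}|^2\le(1-|\lambda_j|^2)(1-|\lambda_k|^2)=\ord(h^2).
\]
The diagonal entries are $e^{iq}+\ord(h)$. Hence $e^{-iq}E_\cM-I=\ord(h)$ in norm, and $C_\cM^*C_\cM=I-E_\cM^*E_\cM=\ord(h)$.

In the analytic basis we may therefore write
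\[
e^{-iq}E_\cM=I+ih\Lambda(\e),\qquad C_\cM=\e^\ell\Gamma(\e),
\]
with $\Lambda(\e)$ and $\Gamma(\e)$ analytic. The eigenvalues of $\Lambda(0)$ are the limits of $(e^{-iq}\lambda_j-1)/(ih)$. These are the numbers $a$, and none is real. Since $W_\cM=e^{iq}(I+\ord(h))$ and $D_\cM=I+\ord(h)$, Lemma~\ref{lem:one} applies to $G_\cM$.
\end{proof}

Apply Lemma~\ref{lem:peel} repeatedly. Remove first the class on $\Sph$, and then the windows in order of non-increasing $\ell$. The last remainder is an analytic family with no resonance on $\Sph$ at $\e=0$. Its scattering matrix is therefore $\Sigma(0,z)+\ord(\e)$ uniformly on $\Sph$. All factors are unitary, so their errors add. This proves statements (1) and (3) of Theorem~\ref{thm:normal}, and formula \eqref{eq:mult}, for analytic families.

\subsection{Proof of Theorem~\ref{thm:normal}}
\emph{Passage to smooth families.} We use two facts about contractions of size at most $d$. First, the eigenvalues of two such matrices $E,\til E$ of the same size can be paired so that paired eigenvalues differ by $\ord(\|E-\til E\|^{1/d})$ \cite[Chapter VIII]{Bh}. Second, for $z\in\Sph$,
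\begin{equation}\label{eq:crude}
\|(z-E)^{-1}\|\le2^d\operatorname{dist}(z,\operatorname{spec}E)^{-d},
\end{equation}
because $\|M^{-1}\|\le\|M\|^{k-1}/|\det M|$ for a $k\times k$ matrix $M$.

For an integer $K\ge1$, let $P_K$ be the Taylor polynomial of $G$ of degree $K-1$, and put $\til G=P_K(P_K^*P_K)^{-1/2}$. This family is analytic and unitary, and $\til G-G=\ord(\e^K)$. Let $g_1\le\dots\le g_d$ and $\til g_1\le\dots\le\til g_d$ be the widths of the resonances of $G$ and $\til G$. Then $g_j-\til g_j=\ord(\e^{K/d})$.

By Lemma~\ref{lem:puiseux}, each $\til g_j$ either vanishes identically for small $\e>0$ or is asymptotic to $c\e^{2\ell}$, with $c>0$ and $\ell\ge0$. Suppose that $g_j$ is not $\ord(\e^k)$ for some $k$. Taking $K=kd$, we find $\til g_j\sim c\e^{2\ell}$ with $2\ell<k$, and hence $g_j\sim c\e^{2\ell}$. Consequently there are integers $f\ge0$ and $k\ge1$ such that $g_1,\dots,g_f$ are flat, while $g_j\ge\e^k$ for $j>f$ and small $\e$.

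Fix $p=2dk+1$ and $K=3dp$. Then $\til G$ has $f$ resonances of width $\ord(\e^{3p})$, and its other resonances have width at least $\e^k/2$. These $f$ resonances form a union of classes, and they are the first to be removed in Subsection~\ref{sec:analytic}. Let $\til\Phi$ be the product of the corresponding characteristic functions, and write
\[
\Sigma=\Phi\,\Sigma',\qquad\til\Sigma=\til\Phi\,\til\Sigma' .
\]
By the analytic case, $\til\Sigma'=S_1(s_1)\cdots S_n(s_n)\Sigma(0,z)+\ord(\e)$, where the product runs over the remaining windows. These satisfy $2\ell_\nu\le k<3p$, so the pairing of eigenvalues proves (1) for $G$.

To prove \eqref{eq:mult}, it remains to show that $\Sigma'-\til\Sigma'=\ord(\e)$ on $\Sph$. Both are scattering matrices whose resonances have width at least $\e^k/2$. By \eqref{eq:crude}, their $z$-derivatives are $\ord(\e^{-2dk})$ on $\Sph$.

Given $z\in\Sph$, choose $z'\in\Sph$ with $|z-z'|=\ord(\e^p)$ and at distance at least $\e^p$ from the $2d$ eigenvalues of $E$ and $\til E$. Replacing $z$ by $z'$ changes $\Sigma'$ and $\til\Sigma'$ by $\ord(\e)$. At $z'$, the bound \eqref{eq:crude} and the resolvent identity give
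\[
\Sigma-\til\Sigma=\ord(\e^{K-2dp})=\ord(\e).
\]
At the same point, \eqref{eq:prod2} shows that $\Phi$ and $\til\Phi$ are both $I+\ord(\e^{2p})$. Hence $\Sigma'(z')-\til\Sigma'(z')=\ord(\e)$, and \eqref{eq:mult} follows.

\emph{The additive formula.} Put $h_\nu=\e^{2\ell_\nu}$ and $Z_\nu=\{z\in\Sph;\,|s_\nu|\le\kappa/\e\}$, where $\kappa>0$ is a small constant. Outside $Z_\nu$ we have $S_\nu(s_\nu)=I+\ord(\e)$. Let $\mu>\nu$. There are two cases.

If $\mu$ contains $\nu$, then $h_\nu/h_\mu\le\e^2$. On $Z_\nu$ we then have
\[
s_\mu=\frac{q_\nu-q_\mu}{h_\mu}+\frac{h_\nu}{h_\mu}s_\nu=s_{\mu\nu}+\ord(\e).
\]
Otherwise $q_\nu-q_\mu$ has a non-zero term of degree less than $2\ell_\mu$. The centers of $Z_\mu$ and $Z_\nu$ are then at distance at least $ch_\mu/\e$, for some $c>0$. So the two arcs are disjoint if $\kappa$ is small.

Also $\Sigma(0,z)=\Sigma(0,e^{iq_\nu(0)})+\ord(\e)$ on $Z_\nu$. Altogether,
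\begin{equation}\label{eq:zone}
\Big(\prod_{\mu>\nu}S_\mu(s_\mu)\Big)\Sigma(0,z)=Q_\nu+\ord(\e)\qquad(z\in Z_\nu).
\end{equation}
Now use the identity $S_1\cdots S_n-I=\sum_\nu(S_\nu-I)\prod_{\mu>\nu}S_\mu$. After multiplication by $\Sigma(0,z)$, its $\nu$th term is $(S_\nu-I)Q_\nu+\ord(\e)$. On $Z_\nu$ this follows from \eqref{eq:zone}, and outside $Z_\nu$ both expressions are $\ord(\e)$. This proves \eqref{eq:add}.

\emph{Uniqueness.} The windows are determined by (1). By \eqref{eq:mult} and \eqref{eq:zone},
\begin{equation}\label{eq:local}
\Phi^{-1}\Sigma=S_\nu(s_\nu)Q_\nu+\ord(\e)\qquad\text{on }Z_\nu\setminus\bigcup_{\mu<\nu}Z_\mu .
\end{equation}
An arc $Z_\mu$ with $\mu<\nu$ that meets $Z_\nu$ has $\ell_\mu>\ell_\nu$, so its length in the variable $s_\nu$ is $\ord(\e)$. By \eqref{eq:prod2}, $\Phi=I+\ord(\e)$ outside a set of length $\ord(\e)$ in that variable. Hence $\Sigma(\e,e^{i(q_\nu+h_\nu s)})$ converges in measure to $S_\nu(s)Q_\nu$ on bounded intervals. Since $S_\nu(\infty)=I$, this limit determines $S_\nu$.

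\emph{Realization.} Given windows and profiles, put
\[
G_\nu(\e)=\begin{pmatrix}e^{i(q_\nu(\e)+h_\nu H_\nu)}&0\\0&I\end{pmatrix}
\exp\left(\e^{\ell_\nu}\begin{pmatrix}0&-\Gamma_\nu^*\\\Gamma_\nu&0\end{pmatrix}\right).
\]
This family is analytic and unitary, and it satisfies the hypothesis of Lemma~\ref{lem:one} with the matrices $\Lambda_\nu$ and $\Gamma_\nu$. The product $G_1\cdots G_n$ defines a walk on one vertex with $\sum_\nu r_\nu$ loops, and $\Sigma(0,z)=I$. By \eqref{eq:cascade}, it satisfies (1) and \eqref{eq:mult} with the prescribed data. \qed

\subsection{Proof of Theorem~\ref{thm:height}}
(1) Take determinants in
\[
\begin{pmatrix}z-E&-B\\C&D\end{pmatrix}G^*=\begin{pmatrix}zE^*-I&zC^*\\0&I\end{pmatrix}.
\]
This gives $\det\Sigma(z)=\det G\prod_\lambda(\bar\lambda z-1)/(z-\lambda)$, the product being over all resonances. So the winding number of $\det\Sigma$ on $\Sph$ is minus the number of resonances in the open disc. Under the hypothesis, $\det(\Sigma\Sigma_0^{-1})$ has non-zero winding number.

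If $-1$ were never an eigenvalue of $\Sigma(z)\Sigma_0(z)^{-1}$, the principal logarithm of this matrix would be continuous on $\Sph$, and the winding number would vanish. Hence $-1$ is an eigenvalue for some $z$, and at that point $\|\Sigma-\Sigma_0\|=2$.

(2) The argument is a matrix version of L\"owner's lemma for inner functions. Put $Q=\Sigma_0(\hat\lambda)$ and
\[
F(z)=Q\big(D^*+zB^*(I-zE^*)^{-1}C^*\big).
\]
This function is holomorphic near the closed disc and equals $Q\Sigma(z)^*$ on $\Sph$.

Let $E\psi=\lambda\psi$, normalized so that $v=C\psi$ is a unit vector. The identity $G^*G=I$ gives $C^*v=(I-\lambda E^*)\psi$ and $D^*C+B^*E=0$. Therefore $F(\lambda)v=Q(D^*C+B^*E)\psi=0$.

Let $\omega$ be the harmonic measure of the disc at $\lambda$. Let $\mu_z$ be the spectral measure of the unitary matrix $F(z)$ in the vector $v$, and put $\mu=\int\mu_z\,d\omega(z)$. For $j\ge1$,
\[
\int\zeta^j\,d\mu(\zeta)=\int\big(F(z)^jv,v\big)\,d\omega(z)=\big(F(\lambda)^jv,v\big)=0 .
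\]
So $\mu$ is the uniform probability measure on $\Sph$.

Write $\max_{I_R(\lambda)}\|\Sigma-Q\|=2\sin\phi$ with $0\le\phi\le\pi/2$. Since $\|F-I\|=\|\Sigma-Q\|$ on $\Sph$, the measure $\mu_z$ is supported in $\{e^{it};\,|t|\le2\phi\}$ for every $z\in I_R(\lambda)$. Hence
\[
\frac{2\phi}\pi\ge\omega(I_R(\lambda))=\frac2\pi\arctan R,
\qquad\text{so}\qquad 2\sin\phi\ge\frac{2R}{\sqrt{1+R^2}} .
\]
Finally, \eqref{eq:Z} gives $\|\partial_z\Sigma_0\|\le\|C_0R_0\|\,\|R_0B_0\|\le\tau$ on $\Sph$. Thus $\|\Sigma_0(z)-Q\|\le2\tau R(1-|\lambda|)$ on $I_R(\lambda)$, and \eqref{eq:height} follows. \qed

\subsection{Proof of Corollary~\ref{cor:tun}}
Write $\sigma_{\min}$ for the smallest singular value. Since $\Sigma(0,z)$ is diagonal and unitary, \eqref{eq:first} gives
\begin{equation}\label{eq:rho}
\rho(\e,z)=\sigma_{\min}\big(\Theta_\cM(z)^J\big)+\ord(\dl).
\end{equation}

(1) A contraction $M$ on $\C^J$ satisfies $|\det M|\le\sigma_{\min}(M)\le|\det M|^{1/\#J}$. By \eqref{eq:Theta} and the identity $\det(I+XY)=\det(I+YX)$,
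\[
\det\Theta_\cM(z)^J=\det D_\cM^J\,\frac{\det(z-\widehat E)}{\det(z-E_\cM)} .
\]
Since $\det D_\cM^J\to1$, the claim follows from \eqref{eq:rho}.

(2) Take $\psi_1=\psi/\|\psi\|$ in Theorem~\ref{thm:factor}\,(3). Near $\lambda_0$ the other factors are $I+\ord(\dl^2)$. The matrix $(I+(b_\lambda-1)w_1w_1^*)^J$ is normal. Its eigenvalues are $1-p+pb_\lambda$ and possibly $1$. The modulus of $1-p+pb_\lambda$ is at most one, and its minimum $|1-2p|$ is attained at $z=\hat\lambda$. Now apply \eqref{eq:rho}.

(3) We claim that the set $\Sigma(\e,\Sph)$ is within Hausdorff distance $\ord(\e)$ of the compact set
\[
\mathcal S=\Sigma(0,\Sph)\cup\bigcup_\nu\big\{S_\nu(s)Q_\nu;\ s\in\R\cup\{\infty\}\big\}.
\]
Indeed, $\Sigma(\e,z)=\Sigma(0,z)+\ord(\e)$ outside all the arcs $Z_\nu$, and \eqref{eq:local} covers every other point. So each value of $\Sigma(\e,\cdot)$ is within $\ord(\e)$ of $\mathcal S$.

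Conversely, the arcs $Z_\nu$ have total length $\ord(\e)$, so each value of $\Sigma(0,\cdot)$ is approximated. The set excluded in \eqref{eq:local} has length $\ord(\e)$ in the variable $s_\nu$, and $S_\nu$ is Lipschitz and varies by $\ord(\e)$ on $|s|\ge\kappa/\e$. So each value of $S_\nu Q_\nu$ is approximated as well. This proves the claim. It follows that $\min_z\rho=\rho_*+\ord(\e)$ with $\rho_*=\min_{M\in\mathcal S}\sigma_{\min}(M^J)$.

Thus $\rho_*=0$ if and only if $(S_\nu(s)Q_\nu)^J$ is singular for some $\nu$ and some $s\in\R\cup\{\infty\}$. Suppose that this holds, and take the largest such $\nu$. If no window contains $\nu$, then $Q_\nu$ is diagonal and unitary. Otherwise, let $\mu>\nu$ be the window containing $\nu$ with the largest $\ell_\mu$. The other windows $\mu'$ containing $\nu$ are exactly those containing $\mu$, and $s_{\mu'\nu}=s_{\mu'\mu}$. Hence $Q_\nu=S_\mu(s_{\mu\nu})Q_\mu$. In both cases $Q_\nu^J$ is invertible, in the second by the maximality of $\nu$. In particular $s$ is finite.

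Whenever $Q_\nu^J$ is invertible, \eqref{eq:profile} gives
\[
\det\big(S_\nu(s)Q_\nu\big)^J=\det Q_\nu^J\,\frac{\det(s-\widehat\Lambda_\nu)}{\det(s-\Lambda_\nu)},
\]
and the denominator does not vanish on $\R$. This proves both directions of the criterion. If $\rho_*=0$, then $\min_z\rho^2=\ord(\e^2)$. \qed

\end{document}
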